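\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{titlesec}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#3}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\textsc{A short proof of cyclic subgroup separability for exponential completions and limit groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Fruchter's theorems that exponential completion preserves cyclic subgroup separability in the class of groups introduced by Casals-Ruiz, Duncan and Kazachkov, and that limit groups over coherent RAAGs are cyclic subgroup separable. The proof rests on an elementary criterion: a group is cyclic subgroup separable if each of its non-trivial elements has an image of infinite order in some cyclic subgroup separable group. The argument for limit groups uses no structure theory and does not need coherence.
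\end{abstract}

\tableofcontents

\section{Introduction}

In their study of limit groups over coherent right-angled Artin groups (RAAGs), Casals-Ruiz, Duncan and Kazachkov \cite{raags} introduced a class $\mathcal{C}$ of torsion-free groups whose exponential completions can, under a condition called $\mathrm{R}$, be assembled from extensions of centralisers. Among their questions was whether limit groups over coherent RAAGs are cyclic subgroup separable. Fruchter \cite{fruchter} settled this by proving the two theorems below. As in his paper, rings are associative, have an identity $1\neq 0$, and are free abelian as additive groups.

\begin{namedtheorem}[Theorem 1]
For every ring $A$ and every cyclic subgroup separable group $G\in\mathcal{C}$ satisfying condition $\mathrm{R}$, the completion $G^A$ is cyclic subgroup separable.
\end{namedtheorem}

\begin{namedtheorem}[Theorem 2]
Every limit group over a coherent RAAG is cyclic subgroup separable.
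\end{namedtheorem}

Fruchter's proof of Theorem 1 starts from the construction of $G^A$ in \cite{raags}. A single centraliser extension is fully residually the base group by \cite[Theorem 4.2]{raags}, hence residually finite, and hence cyclic subgroup separable by a theorem of Loginova \cite{loginova}, later generalised by Sokolov \cite{sokolov}. A transfinite recursion, which keeps track of centralisers and retractions, then handles many extensions at once. His proof of Theorem 2 needs, in addition, the embedding of limit groups in a $\Z[t]$-completion \cite[Theorem 8.1]{raags}, perfect elimination orderings of chordal graphs, and the residual finiteness of graph products.

\medskip
We derive both theorems from the following observation.

\begin{namedtheorem}[Proposition 3]
Let $H$ be a group. Suppose that for every $1\ne g\in H$ there is a homomorphism $f$ from $H$ to a cyclic subgroup separable group such that $f(g)$ has infinite order. Then $H$ is torsion-free and cyclic subgroup separable.
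\end{namedtheorem}

The hypothesis does not mention the element $h$ that is to be separated from $\langle g\rangle$, and $f$ is allowed to kill it. So we never have to compare the normal form of $h$ with those of the powers of $g$. It is enough to keep one word cyclically reduced, and this is as easy for infinitely many centraliser extensions as for one (Lemma \ref{tree}). Of the ingredients listed above we retain only the construction of $G^A$, which says nothing about finite quotients, and we need it only for Theorem 1. The other inputs are basic facts about graphs of groups and the separability of cyclic subgroups of free groups. Our proof of Theorem 2 applies to every group that is residually a RAAG, coherent or not.

\medskip
Proposition 3 has several precedents. It is a variant of the fact that virtual retracts of residually finite groups are separable, and it parallels Minasyan's lemma on pulling back virtual retractions \cite[Lemma 3.2(ii)]{minasyan}. That lemma, combined with \cite[Corollary 1.6 and Lemma 2.2]{minasyan}, gives another route to Theorem 2, through the theorem that cyclic subgroups of RAAGs are virtual retracts; Theorem 1 makes no such assumption on $G$. The use of one image of infinite order appears, for direct products, in \cite[Proposition 3.3]{sokolov}; see also Stebe \cite{stebe}. Bridson and Howie \cite[Lemma 1.8]{bh} pull back cyclic subgroup separability to residually free groups whose abelian subgroups are cyclic. The passage to finite vertex groups in Lemma \ref{tree} is Baumslag's method \cite{baumslag}, and the use of retractions to treat an ascending union is taken from \cite{fruchter}.

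\section{Preliminaries}

\subsection{Subgroup separability}

A subgroup is \emph{separable} if it is closed in the profinite topology, and a group is \emph{cyclic subgroup separable} if all its cyclic subgroups are separable. Such a group is residually finite, since the trivial subgroup is cyclic. Homomorphisms and translations are continuous in the profinite topology, so preimages and cosets of separable subgroups are closed. We need two more standard facts.

\begin{itemize}
\item[(S1)] \emph{Retracts and centralisers of elements are separable in a residually finite group.} Each is the fixed set of an endomorphism, and the fixed set of a continuous self-map of a Hausdorff space is closed.

\item[(S2)] \emph{The fundamental group of a finite graph of finite groups is cyclic subgroup separable.} Such a group has a finitely generated free subgroup $F$ of finite index \cite[II.2.6]{serre}. For any element $g$, the subgroup $\langle g\rangle\cap F$ is separable in $F$ by M.~Hall's theorem \cite{hall}, hence in the whole group, and $\langle g\rangle$ is a finite union of its cosets.
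\end{itemize}

\subsection{Right-angled Artin groups and limit groups}

The RAAG $G(\Gamma)$ on a simple graph $\Gamma$, possibly infinite, has one generator for each vertex and one relation $[v,w]=1$ for each edge $\{v,w\}$.

\medskip
A group $H$ is \emph{residually} in a class of groups if each $1\ne h\in H$ survives under some homomorphism to a member of that class. It is \emph{fully residually $G$} if each finite subset of $H$ is mapped injectively by some homomorphism $H\to G$. As in \cite{raags}, a \emph{limit group over $G$} is a finitely generated fully residually $G$ group, and we use this definition for all $G$. In \cite[Subsection 2.5]{fruchter} limit groups are introduced as limits of marked subgroups of $G$, and are then identified with the groups just defined. The identification holds whenever $G$ is equationally Noetherian, as finitely generated RAAGs and toral relatively hyperbolic groups are.

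\subsection{Tree extensions}
\label{treesec}

Let $K$ be a group, let $\{C_i\}_{i\in I}$ be any family of subgroups of $K$, and let $\{B_i\}_{i\in I}$ be a family of groups. We write
\begin{equation}
\label{ext}
E=\langle K,\ B_i\ (i\in I)\mid [C_i,B_i]=1\ (i\in I)\rangle
\end{equation}
for the quotient of the free product of $K$ and the $B_i$ in which each $B_i$ is made to commute with $C_i$. This is the fundamental group of a star-shaped tree of groups, with $K$ at the centre, $C_i\times B_i$ at the leaves and $C_i$ on the edges. Killing the other free factors defines retractions $E\to K$ and $E\to B_i$.

\medskip
Consider a word
\begin{equation}
\label{word}
k_1b_1\cdots k_nb_n,\qquad k_j\in K,\quad b_j\in B_{i_j}.
\end{equation}
Call it \emph{cyclically reduced} if $n\geq 2$, every $b_j$ is non-trivial, and $k_j\notin C_{i_j}$ whenever $i_{j-1}=i_j$, where $j$ is read modulo $n$. Every positive power of such a word is a reduced word in the tree of groups. So, by the normal form theorem \cite[I.5.2]{serre}, \emph{a cyclically reduced word represents an element of infinite order}.

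\subsection{Exponential groups and the class $\mathcal{C}$}
\label{expsec}

The \emph{$A$-completion} $G^A$ is the universal group with exponents in $A$ that receives a homomorphism from $G$; see \cite{exp}. Condition $\mathrm{R}$ asks that $G$ be a partial $A$-group in which the centre of each non-abelian centraliser $C_G(u)$ is a full $A$-subgroup. We refer to \cite{raags} for these terms and for the axioms of $\mathcal{C}$. They enter our argument only through the fact that groups in $\mathcal{C}$ are torsion-free, and through the following construction, which we quote in the form used in \cite[Subsection 2.4 and Section 3]{fruchter}.

\begin{theorem}[{\cite[Proposition 6.1 and Theorem 6.3]{raags}}]
\label{ice}
Let $A$ be a ring and let $G\in\mathcal{C}$ satisfy condition $\mathrm{R}$. If $G$ is abelian, then $G^A=G\otimes_\Z A$. Otherwise $G^A$ is the union of a chain
\[
G=G^{(0)}\le G^{(1)}\le G^{(2)}\le\cdots
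\]
in which $G^{(n+1)}$ is obtained from $G^{(n)}$ by amalgamating $C_i\otimes_\Z A$ along $C_i=C_i\otimes 1$, for all $C_i$ in some family of abelian centralisers of elements of $G^{(n)}$.
\end{theorem}

Each step of this chain has the form \eqref{ext}. Indeed, write $1=ma$, where $m\in\Z$ and $a$ belongs to an additive basis of $A$. Then $a=ma^2$, so $m=\pm1$. Thus $1$ belongs to a basis, and $C_i\otimes_\Z A=C_i\times B_i$ with $B_i$ a direct sum of copies of $C_i$.

\section{Cyclic subgroups of completions and limit groups}

We begin with the criterion.

\begin{proof}[Proof of Proposition 3]
Every non-trivial element of $H$ has an image of infinite order in a residually finite group, so $H$ is torsion-free and residually finite. Let $g\neq 1$ and $h\notin\langle g\rangle$, and choose $f$ for $g$ as in the statement. We show that $h$ is not in the closure of $\langle g\rangle$.

\medskip
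The subgroup $f^{-1}(\langle f(g)\rangle)$ is closed and contains $\langle g\rangle$, so we may assume that it contains $h$. After multiplying $h$ by a power of $g$, we may then assume that $f(h)=1$. Since $h\neq 1$, there is a normal subgroup $N$ of $H$, of finite index $n$, with $h\notin N$. The subgroup
\[
M=N\cap f^{-1}(\langle f(g)^n\rangle)
\]
is closed and contains $g^n$. Hence $M\cup gM\cup\dots\cup g^{n-1}M$ is a closed set containing $\langle g\rangle$. Now $h\notin M$ because $h\notin N$. For $0<j<n$ we have $h\notin g^jM$, because $f(g)$ has infinite order and so $f(h)=1\notin f(g)^j\langle f(g)^n\rangle$.
\end{proof}

Write $\mathcal{S}$ for the class of torsion-free cyclic subgroup separable groups. The following is a special case of Proposition 3.

\begin{cor}
\label{res}
A group that is residually in $\mathcal{S}$ belongs to $\mathcal{S}$. In particular, $\mathcal{S}$ is closed under taking subgroups and direct sums. \qed
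\end{cor}

A second application of the criterion deals with tree extensions.

\begin{lemma}
\label{tree}
Let $E$ be as in \eqref{ext}. If $K$ and all the $B_i$ belong to $\mathcal{S}$, and each $C_i$ is separable in $K$, then $E\in\mathcal{S}$.
\end{lemma}

\begin{proof}
Let $1\neq g\in E$. We find a homomorphism $f$ as in Proposition 3, and for this purpose we may replace $g$ by a conjugate. If $g$ is conjugate into $K$, take the retraction $E\to K$. Otherwise, conjugate $g$ to a word \eqref{word} with $n\ge1$ as small as possible. If $n=1$, then $b_1\ne1$, and we take the retraction $E\to B_{i_1}$.

\medskip
If $n\geq2$, the word is cyclically reduced. For if not, then after a cyclic permutation we could lower $n$, either by deleting a trivial $b_j$ or by rewriting $b_{j-1}k_jb_j$ as $k_j(b_{j-1}b_j)$. Since the $C_i$ are separable, $K$ has a finite quotient $\overline{K}$ in which $\overline{k}_j\notin\overline{C}_{i_j}$ for each of the finitely many $j$ with $k_j\notin C_{i_j}$. For each $i\in J=\{i_1,\dots,i_n\}$, choose a finite quotient $\overline{B}_i$ of $B_i$ in which all the $b_j$ with $i_j=i$ survive. Killing the remaining $B_i$, we obtain a homomorphism
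\[
f\colon E\longrightarrow \overline{E}=\langle \overline{K},\ \overline{B}_i\ (i\in J)\mid [\overline{C}_i,\overline{B}_i]=1\ (i\in J)\rangle .
\]
The word $\overline{k}_1\overline{b}_1\cdots\overline{k}_n\overline{b}_n$ is still cyclically reduced, so $f(g)$ has infinite order. The group $\overline{E}$ is cyclic subgroup separable by (S2).
\end{proof}

Both theorems now follow by ordinary induction.

\begin{proof}[Proof of Theorem 1]
Groups in $\mathcal{C}$ are torsion-free, so $G\in\mathcal{S}$. If $G$ is abelian, then $G^A$ is a direct sum of copies of $G$, and Corollary \ref{res} applies. Otherwise take the chain of Theorem \ref{ice}, and suppose that $G^{(n)}\in\mathcal{S}$. The centralisers $C_i\le G^{(n)}$ are separable by (S1). Each $B_i$ is a direct sum of copies of $C_i$, so it lies in $\mathcal{S}$ by Corollary \ref{res}. Lemma \ref{tree} gives $G^{(n+1)}\in\mathcal{S}$. Thus every $G^{(n)}$ lies in $\mathcal{S}$.

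\medskip
Each $G^{(m+1)}$ retracts onto $G^{(m)}$. For fixed $n$, the composite retractions $G^{(m)}\to G^{(n)}$ extend one another as $m$ grows, so they define a retraction $G^A\to G^{(n)}$. Every element of $G^A$ is fixed by one of these retractions. Hence $G^A$ is residually in $\mathcal{S}$, and $G^A\in\mathcal{S}$ by Corollary \ref{res}.
\end{proof}

We prove Theorem 2 in a stronger form. For RAAGs themselves the statement is well known (see \cite[Theorem 1]{mr}), but Lemma \ref{tree} covers that case too.

\begin{theorem}
\label{allraags}
Every group that is residually a RAAG is cyclic subgroup separable. In particular, so is every limit group over a RAAG.
\end{theorem}

\begin{proof}
A RAAG retracts onto the RAAG on any finite full subgraph of its defining graph, and each element is fixed by one such retraction. By Corollary \ref{res}, it is therefore enough to show that $G(\Gamma)\in\mathcal{S}$ when $\Gamma$ is finite. We induct on the number of vertices, starting from the trivial group. Let $v$ be a vertex, let $K=G(\Gamma\smallsetminus v)\in\mathcal{S}$, and let $C\le K$ be generated by the neighbours of $v$. Then $C$ is a retract of $K$, so it is separable by (S1). Since $\langle v\rangle\cong\Z$ lies in $\mathcal{S}$, Lemma \ref{tree} shows that
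\[
G(\Gamma)=\langle K,\ \langle v\rangle\mid [C,\langle v\rangle]=1\rangle\in\mathcal{S}.\qedhere
\]
\end{proof}

\begin{remark}
The proof of Theorem 1 uses nothing about the complements $B_i$ beyond $B_i\in\mathcal{S}$. It is unchanged if they are arbitrary free abelian groups, or if one tensors only a direct factor of $C_i$ and leaves alone a complementary factor on which $A$ already acts.
\end{remark}

\begin{remark}
By Corollary \ref{res} alone, limit groups over any $G\in\mathcal{S}$ are cyclic subgroup separable. This includes the corollary on toral relatively hyperbolic groups in \cite[Section 3]{fruchter}. Likewise, if one quotes from \cite{raags} that $G^{\Z[t]}$ is fully residually $G$, then the case $A=\Z[t]$ of Theorem 1 is immediate from Corollary \ref{res}.

Torsion-freeness cannot be dropped from that corollary. The group $\Z[1/2]$ is residually finite, and finite groups are cyclic subgroup separable. But all finite quotients of $\Z[1/2]$ have odd order, so its subgroup $\Z$ is dense.
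\end{remark}

\begin{thebibliography}{CDK23}

\bibitem[Bau63]{baumslag}
G.~Baumslag, \emph{On the residual finiteness of generalised free products of nilpotent groups}, Trans. Amer. Math. Soc. \textbf{106} (1963), 193--209.

\bibitem[BH07]{bh}
M.~R. Bridson and J.~Howie, \emph{Subgroups of direct products of elementarily free groups}, Geom. Funct. Anal. \textbf{17} (2007), 385--403. Numbering as in arXiv:math/0506482.

\bibitem[CDK23]{raags}
M.~Casals-Ruiz, A.~Duncan and I.~Kazachkov, \emph{Limit groups over coherent right-angled Artin groups}, Publ. Mat. \textbf{67} (2023), 199--257; arXiv:2009.01899. Numbering as cited in \cite{fruchter}.

\bibitem[Fru23]{fruchter}
J.~Fruchter, \emph{Limit groups over coherent right-angled Artin groups are cyclic subgroup separable}, Michigan Math. J. \textbf{73} (2023), 909--923. Numbering as in arXiv:2101.10458.

\bibitem[Hal49]{hall}
M.~Hall, Jr., \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. \textbf{67} (1949), 421--432.

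\bibitem[Log00]{loginova}
E.~D. Loginova, \emph{Cyclic subgroup separability of the free product of two groups with commuting subgroups} (Russian), Nauch. Tr. Ivanov. Gos. Univ. Mat. \textbf{3} (2000).

\bibitem[MR08]{mr}
V.~Metaftsis and E.~Raptis, \emph{On the profinite topology of right-angled Artin groups}, J. Algebra \textbf{320} (2008), 1174--1181. Numbering as in arXiv:math/0608190.

\bibitem[Min21]{minasyan}
A.~Minasyan, \emph{Virtual retraction properties in groups}, Int. Math. Res. Not. IMRN (2021), no.~17, 13434--13477. Numbering as in arXiv:1810.02654.

\bibitem[MR96]{exp}
A.~G. Myasnikov and V.~N. Remeslennikov, \emph{Exponential groups 2: extensions of centralizers and tensor completion of CSA-groups}, Internat. J. Algebra Comput. \textbf{6} (1996), 687--711.

\bibitem[Ser80]{serre}
J.-P. Serre, \emph{Trees}, Springer-Verlag, Berlin, 1980.

\bibitem[Sok14]{sokolov}
E.~V. Sokolov, \emph{On the cyclic subgroup separability of the free product of two groups with commuting subgroups}, Internat. J. Algebra Comput. \textbf{24} (2014), 741--756. Numbering as in arXiv:1308.1976.

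\bibitem[Ste68]{stebe}
P.~Stebe, \emph{Residual finiteness of a class of knot groups}, Comm. Pure Appl. Math. \textbf{21} (1968), 563--583.

\end{thebibliography}

\end{document}
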